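\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.75,0.77}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
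\newcommand{\bB}{\mathbf B}
\newcommand{\su}{\mathsf u}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Diffusions under a local H\"ormander condition of arbitrary order:\\
two-sided density estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove matching lower and upper bounds for the density of a diffusion in $\R^n$
at a small fixed time $\delta$. The coefficients are smooth and may depend on time,
and the H\"ormander condition may involve brackets of any order, including brackets
with the drift. The bounds have the form $\Lambda_\delta^{-1}\exp(-C^{\pm1}N_\delta(y))$.
Here $\Lambda_\delta$ is a determinant of rescaled brackets, and $N_\delta(y)$ is the
least number of rescaled copies of one explicit control needed to steer the starting
point to $y$. The estimate is local if the condition is assumed at the starting point
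only, and holds for every $y$ if it is uniform. As a consequence, two-sided Gaussian
bounds in terms of the control energy hold for every drift under a strong H\"ormander
condition of step at most four. They can fail in step five.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion and let $X$ solve the Stratonovich
equation in $\R^n$
\begin{equation}\label{sde}
dX_t=\sum_{j=1}^d\sigma_j(t,X_t)\circ dW^j_t+b(t,X_t)\,dt,\qquad X_0=x_0 .
\end{equation}
We are interested in the size of the density $p_\delta(y)$ of $X_\delta$ when the noise
is degenerate and $\delta$ is small but fixed.

Bally, Caramellino and Pigato \cite[Theorem 2.4]{BCP} treated the case in which the
fields $\sigma_i$ and $[\sigma_i,\sigma_j]$ span $\R^n$ at $(0,x_0)$. Let $n_1$ be the rank of
$\sigma(0,x_0)$. They bound $p_\delta$ from below by a multiple of $\delta^{-n+n_1/2}$ on
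a small ellipsoid around $x_0+\delta b(0,x_0)$, with axes of order $\sqrt\delta$ and
$\delta$. Their upper bounds have the same power of $\delta$ and decay polynomially or
exponentially away from this ellipsoid. We extend this result in two directions. We
allow brackets of any order, including those with the drift, and our lower and upper
bounds also match off the diagonal.

The difficulty is to find the right exponent. The usual candidate is the minimal
energy of a control leading from $x_0$ to $y$, but it is known to be wrong in general
\cite{BL,CMP}. A control may be cheap while the Brownian fluctuations around it push
the process systematically away from $y$. We therefore restrict the controls. We fix
one sufficiently irregular function $u:[0,1]\to\R^d$. A \emph{move} is a copy of the
control $u$, with arbitrary signs on its components, adapted by Brownian scaling to a
time interval of arbitrary length. All moves have the same energy. Let $N_\delta(y)$ be
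the least number of moves leading from $(0,x_0)$ to $(\delta,y)$. Let
$\Lambda_\delta=\sqrt{\det A_\delta A_\delta^T}$, where the columns of $A_\delta$ are the
brackets at $(0,x_0)$, each multiplied by its natural power of $\delta$. Under
H\"ormander's condition at $(0,x_0)$ we prove the following.
\begin{description}
\item[\textnormal{\textsc{[lower bound]}}] If $\delta\le\delta_*$ and
$N_\delta(y)\le 1/(C\delta)$, then
\[
p_\delta(y)\ge \frac1{C\Lambda_\delta}\exp\big(-CN_\delta(y)\big).
\]
\item[\textnormal{\textsc{[upper bound]}}] For all $\delta\le1$ and $y\in\R^n$,
\[
p_\delta(y)\le \frac C{\Lambda_\delta}\exp\Big(-\frac1C\big(N_\delta(y)\wedge\delta^{-1}\big)\Big).
\]
\end{description}
Theorem \ref{main} adds a tail factor to the upper bound. It also shows that the
threshold $\delta^{-1}$ disappears from both bounds under uniform assumptions. Theorem
\ref{gauss} gives a bracket condition under which $N_\delta$ may be replaced by the energy.

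The two-sided estimates known to us all require some structure. Kusuoka and Stroock
\cite{KS} and Jerison and S\'anchez-Calle \cite{JS} obtain Gaussian bounds in the
Carath\'eodory distance. They assume a strong H\"ormander condition, time-independent
coefficients and a drift subordinate to the diffusion fields. Ben Arous and L\'eandre
\cite{BL} showed that a general drift can make the density exponentially small on the
diagonal. Under weak H\"ormander conditions, Delarue and Menozzi \cite{DM} treat chains
of equations; see also Pigato \cite{P18,P22}. Cinti, Menozzi and Polidoro \cite{CMP}
find several non-Gaussian regimes for explicit models such as $(W_t,\int_0^tW_s^kds)$.
Results on or near the diagonal as $\delta\to0$ are in \cite{Paoli,CHT}. Lower bounds by
Harnack chains, a method going back to Moser, are surveyed in \cite{CP}, where the
matching upper bounds are discussed model by model. Our upper bound says that, for a
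general H\"ormander diffusion, the length of the shortest chain of moves already gives
the true order of decay. To our knowledge no two-sided estimate was available in this
generality.

Several of our tools are borrowed. The idea of absorbing the Taylor remainder into a
variable of a free nilpotent group comes from \cite{KS}; see also \cite{GOT}. The
determinant $\Lambda_\delta$ is the volume function of Nagel, Stein and Wainger \cite{NSW}.
Obtaining positivity from a finite-dimensional Cameron--Martin shift goes back to
Bismut and to \cite{BL}. The semigroup arguments of Appendix \ref{app-supp} are of a
kind that is standard in control theory \cite{Jur}. Counting blocks of a rough path is
in the spirit of \cite{CLL}, although our blocks must also be non-degenerate and are
counted differently.

Section \ref{settings} contains the statements. The lower bound is proved in Section
\ref{lower}, the upper bound in Section \ref{upper}, and the Gaussian estimates in Section
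\ref{sec-gauss}. The Taylor expansion, the support properties and the local inversion
argument are proved in Appendices \ref{app-dec}, \ref{app-supp} and \ref{app-inv}.
Appendix \ref{app-rp} lists the results that we quote.

\section{Notations and main results}\label{settings}

On $\R^{1+n}$ consider the vector fields $V_0=\partial_t+b\cdot\nabla_x$ and
$V_j=\sigma_j\cdot\nabla_x$, $1\le j\le d$. The \emph{weight} $\|\alpha\|$ of a word
$\alpha=(\alpha_1,\dots,\alpha_k)\in\{0,\dots,d\}^k$ is its length plus its number of zeros.
A word is \emph{pure} if it contains no zero. We write
\[
V_\alpha=V_{\alpha_1}\cdots V_{\alpha_k},\qquad
V_{[\alpha]}=[V_{\alpha_1},[V_{\alpha_2},\dots,[V_{\alpha_{k-1}},V_{\alpha_k}]\dots]].
\]
Fix an integer $\ell\ge2$. Let $\cA$ be the set of non-empty words $\alpha\ne(0)$ with
$\|\alpha\|\le\ell$. For $\alpha\in\cA$ the field $V_{[\alpha]}$ has no $\partial_t$ component,
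so we view it as $\R^n$-valued. For $z=(t,x)$ set
\[
A_\delta(z)=\big(\delta^{\|\alpha\|/2}V_{[\alpha]}(z)\big)_{\alpha\in\cA},\qquad
\Lambda_\delta(z)=\sqrt{\det A_\delta(z)A_\delta(z)^T},\qquad \Lambda_\delta=\Lambda_\delta(0,x_0).
\]
Let $\lambda(z)^2$ be the least eigenvalue of $A_1(z)A_1(z)^T$. Comparing quadratic forms gives
\begin{equation}\label{doubling}
\theta^{n\ell/2}\Lambda_\delta(z)\le\Lambda_{\theta\delta}(z)\le\Lambda_\delta(z),\qquad 0<\theta\le1 .
\end{equation}

\begin{assumption}\label{a1}
The coefficients are smooth on $\R^{1+n}$. The spatial gradients of $b$, $\sigma_j$ and
$\partial_{\sigma_j}\sigma_j=(\sigma_j\cdot\nabla_x)\sigma_j$, $1\le j\le d$, are bounded on
$[0,1]\times\R^n$.
\end{assumption}

\begin{assumption}\label{a2}
$\lambda(0,x_0)>0$.
\end{assumption}

As $\ell$ is arbitrary, Assumption \ref{a2} is the general parabolic H\"ormander condition at
the starting point. Let $n_k$ be the dimension of the span of the $V_{[\alpha]}(0,x_0)$ with
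$\alpha\in\cA$ and $\|\alpha\|\le k$. By the Cauchy--Binet formula, $\Lambda_\delta$ is comparable
to $\delta^{Q/2}$ for $\delta\le1$, where $Q=\sum_kk(n_k-n_{k-1})$. The uniform version of the
two assumptions is the following.

\begin{assumption}\label{a3}
The coefficients and all their derivatives are bounded on $\R^{1+n}$, and $\inf\lambda>0$.
\end{assumption}

We now define the exponent. Choose pairwise distinct points $t_{j,k}\in(0,1)$, for
$1\le j\le d$ and $k\ge1$, such that $\{t_{j,k}\}_{k\geq1}$ is dense for each $j$. Put
\[
u^j(t)=\sum_{k\ge1}2^{-k}\,1_{\{t\ge t_{j,k}\}},\qquad t\in[0,1].
\]
The \emph{move} of size $r>0$ and signs $\epsilon\in\{-1,1\}^d$ takes $(s,x_s)$ to
$(s+r^2,x_{s+r^2})$ along the equation
\[
\dot x_t=b(t,x_t)+\sum_{j=1}^d\frac{\epsilon_j}{r}\,u^j\Big(\frac{t-s}{r^2}\Big)\sigma_j(t,x_t).
\]
We set
\[
N_\delta(y)=\min\{k\ge 1:\ \text{some $k$ consecutive moves take $(0,x_0)$ to $(\delta,y)$}\},
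\]
with $\min\emptyset=\infty$. Allowing moves of size zero, we see that $\{N_\delta\le k\}$ is a
continuous image of a compact set. Hence $N_\delta$ is lower semicontinuous.

Constants never depend on $\delta$ or $y$. Our main result is the following.

\begin{theorem}\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold. Then $X_\delta$ has a density $p_\delta$ for
$0<\delta\le1$, continuous near $x_0$ for small $\delta$, and there are $C,\delta_*>0$ such that
the following hold.
\begin{enumerate}
\item[(1)] If $\delta\le\delta_*$ and $N_\delta(y)\le1/(C\delta)$, then
\[
p_\delta(y)\ge\frac1{C\Lambda_\delta}\,e^{-CN_\delta(y)} .
\]
\item[(2)] For all $\delta\le1$ and $y\in\R^n$,
\[
p_\delta(y)\le\frac C{\Lambda_\delta}\exp\Big(-\frac{N_\delta(y)\wedge\delta^{-1}}C
-\frac{\log^2(1+|y-x_0|)}{C\delta}\Big).
\]
If $b$ and the $\sigma_j$ are bounded, $\log^2(1+|y-x_0|)$ may be replaced by $|y-x_0|^2$.
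\item[(3)] Under Assumption \ref{a3}, $p_\delta$ is continuous, and for all $\delta\le\delta_*$ and
all $y\in\R^n$,
\[
\frac1{C\Lambda_\delta}\,e^{-CN_\delta(y)}\le p_\delta(y)\le\frac C{\Lambda_\delta}\,e^{-N_\delta(y)/C}.
\]
Here $C$ and $\delta_*$ do not depend on $x_0$.
\end{enumerate}
\end{theorem}

Part (3) includes the case $N_\delta(y)=\infty$, so it identifies the set where $p_\delta>0$.
It also shows that another choice of the points $t_{j,k}$ changes $N_\delta$ by a bounded
factor only.

Let $\cE_\delta(y)$ be the infimum of $\int_0^\delta|\dot h_t|^2dt$ over all $h$ such that
$\dot x=b+\sum_j\dot h^j\sigma_j$ leads from $(0,x_0)$ to $(\delta,y)$. Each move has energy
$\|u\|_{L^2}^2$, so
\begin{equation}\label{EN}
1+\cE_\delta(y)\le CN_\delta(y).
\end{equation}
Thus the upper bounds always hold with $\cE_\delta$ in place of $N_\delta$. For the lower bounds
we need a condition resembling the neutralization of bad brackets in \cite{Sus}.

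\begin{assumption}\label{a4}
Let $\alpha\in\cA$ contain a zero and at least two non-zero letters, counted with
repetitions. Then $V_{[\alpha]}=\sum_{\beta} c_{\alpha\beta}V_{[\beta]}$ with bounded Borel functions
$c_{\alpha\beta}$. The sum runs over the $\beta\in\cA$ with $\|\beta\|<\|\alpha\|$ and the pure $\beta$
with $\|\beta\|=\|\alpha\|$.
\end{assumption}

\begin{theorem}\label{gauss}
If Assumption \ref{a4} holds near $(0,x_0)$, then parts (1) and (2) of Theorem \ref{main} hold
with $1+\cE_\delta$ in place of $N_\delta$. If it holds on $\R^{1+n}$, the same is true of part (3).

In particular this applies, with an arbitrary time-dependent drift, when $\ell\le3$. It also
applies when the pure brackets of length at most four span $\R^n$ at $(0,x_0)$
(respectively, uniformly).
\end{theorem}

The particular cases are immediate, because the words $\alpha$ in Assumption \ref{a4} have weight
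at least four; in the last case take $\ell=4$. The assumption also holds in the setting of
\cite{KS}, where every $V_{[\alpha]}$ expands into pure brackets of length at most $\|\alpha\|$.

The H\"ormander condition of \cite{BCP} is Assumption \ref{a2} with $\ell=2$. There the
exponent is explicit. Let $\Pi$ be the orthogonal projection onto the span of the
$\sigma_j(0,x_0)$, and put $\varrho(\eta)=|\Pi\eta|^2+|\eta-\Pi\eta|$.

\begin{corollary}\label{step2}
Let Assumptions \ref{a1} and \ref{a2} hold with $\ell=2$. There are $C,\delta_*>0$ such that, for
$\delta\le\delta_*$ and $|y-x_0|\le1/C$,
\[
\frac1{C\delta^{n-n_1/2}}\exp\Big(-\frac{C\varrho(y-x_0)}\delta\Big)\le p_\delta(y)\le
\frac C{\delta^{n-n_1/2}}\exp\Big(-\frac{\varrho(y-x_0)}{C\delta}\Big).
\]
Moreover, Theorem \ref{main}(2) holds with $(\varrho(y-x_0)\wedge1)/\delta$ in place of
$N_\delta(y)\wedge\delta^{-1}$.
\end{corollary}

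\begin{remark}
The estimates of \cite{BCP} use the norm
$|\eta|_{A_\delta}=\langle(A_\delta A_\delta^T)^{-1}\eta,\eta\rangle^{1/2}$ at $(0,x_0)$. One has
$|\eta|_{A_\delta}\le C(1+\varrho(\eta)/\delta)$, and $\varrho(y-x_0)\le C\delta$ on their ellipsoid.
So Corollary \ref{step2} implies their three bounds. It extends the lower bound to a
neighbourhood of $x_0$ independent of $\delta$, and it gives the correct Gaussian decay in the
directions $\sigma_j$. We do ask for more regularity. Finitely many derivatives suffice in
\cite{BCP}, and the bound on $\nabla(\partial_{\sigma_j}\sigma_j)$, which makes the It\^o drift
Lipschitz, is not listed there. That bound is automatic under their boundedness assumption.
\end{remark}

\begin{example}
The number four in Theorem \ref{gauss} is optimal. The following example is of the type found
in \cite{BL}. On $\R^2$ take
\[
\sigma_1=(1,0),\qquad \sigma_2=(0,\sin^4x^1),\qquad b=(0,\sin^2x^1),\qquad x_0=0.
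\]
The pure brackets of length at most five span uniformly, and $\cE_\delta(0)=0$. Suppose that $N$
moves lead from $(0,0)$ to $(\delta,0)$, with $N\delta$ small. Let $h$ be the control, so that
$x^1=h^1$, and let $a=\sup|h^1|$. Then $0<a\le C\sqrt{N\delta}$. From
$\int\sin^2(h^1)\,dt=-\int\sin^4(h^1)\,dh^2$ we get $\|h^1\|_{L^2}\le Ca^3\sqrt N$. Hence
$a^2\le2\|h^1\|_{L^2}\|\dot h^1\|_{L^2}\le Ca^3N$, and so $N^3\delta\ge1/C$. Theorem \ref{main} now
gives $p_\delta(0)\le C\exp(-\delta^{-1/3}/C)$.
\end{example}

\section{Lower bound}\label{lower}

We treat the local and the uniform cases together. In the local case, fix $R\in(0,1]$ such
that $\lambda$ is bounded away from zero on
\[
D=\{(t,x):|t|+|x-x_0|<R\}.
\]
The maps $\Phi$ and $F$ below are defined after multiplying the coefficients by a smooth
compactly supported function equal to $1$ on $\{|t|+|x-x_0|<2R\}$. We use them only for small
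$r$, for starting points within $O(r)$ of $D$, and for bounded sets of driving paths. The
trajectories then have diameter $O(r)$ and do not see the cutoff. Under Assumption \ref{a3} we
take $R=\infty$ and no cutoff. By H\"ormander's theorem, the law of $X_\delta$ has a continuous
density on $\{y:(\delta,y)\in D\}$.

We write $B(v,a)$ for closed Euclidean balls, $B_a=B(0,a)$, and $\varphi$ for an arbitrary
non-negative Borel function on $\R^n$.

\subsection{The key-decomposition}

Let $T$ be the algebra of non-commutative polynomials in $e_0,\dots,e_d$, modulo words of weight
greater than $\ell$. We write its elements as $g=\sum g^\alpha e_\alpha$; in particular $g^0$ is the
coefficient of $e_0$. Let $\fg$ be the Lie algebra generated by the $e_i$, and let $G=\exp\fg$.
Then $\fg=\R e_0\oplus\fh$, where $\fh$ is the ideal spanned by the brackets $e_{[\alpha]}$,
$\alpha\in\cA$. We identify $\fh$ with $\R^m$ through a basis chosen among these brackets. We use
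$v\in\fh$ as a coordinate on $G_\tau=\exp(\tau e_0+\fh)=\{g\in G:g^0=\tau\}$. The dilations are
$\cD_re_\alpha=r^{\|\alpha\|}e_\alpha$.

Fix $\frac13<\gamma<\gamma'<\frac12$ and put $\nu=\frac12-\gamma'$. Let $\Omega$ be the Polish space of
geometric $\gamma$-H\"older rough paths on $[0,1]$ over $\R^d$. Let $\omega(w)\in[0,\infty]$ be the
homogeneous $\gamma'$-H\"older norm of $w$. We identify $W$ with its Stratonovich lift. For an
interval $I=[a,a+|I|]$, let $w^I\in\Omega$ be the path $t\mapsto|I|^{-1/2}(w_{a+t|I|}-w_a)$. The
homogeneous H\"older norm is subadditive over a partition of $I$ into intervals $J$. After
scaling, this reads
\begin{equation}\label{subadd}
\omega(w^I)\le\sum_J\big(|J|/|I|\big)^\nu\,\omega(w^J).
\end{equation}

The signature $S_t(w)\in G_t$ solves $dS=S\,(e_0\,dt+\sum_je_j\,dw^j)$ with $S_0=1$, and we put
$S(w)=S_1(w)$. For $z=(s,x)$, let $\Phi_{z,r}(w)$ be the spatial part of $Z_1$, where
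\[
dZ=r^2V_0(Z)\,dt+r\sum_jV_j(Z)\,dw^j,\qquad Z_0=z.
\]
Thus $X_{s+r^2}=\Phi_{(s,X_s),r}(W^{[s,s+r^2]})$. A move corresponds to the path
$\su_\epsilon=(\epsilon_j\int_0^\cdot u^j)_{j\le d}$. With $\iota(t,x)=x$, define the linear map
$F_{z,r}:T\to\R^n$ by
\[
F_{z,r}(g)=\sum_{\|\alpha\|\le\ell}r^{\|\alpha\|}g^\alpha\,(V_\alpha\iota)(z).
\]

\begin{lemma}\label{taylor}
The following hold uniformly in $z=(s,x)$ and $r\in(0,1]$.
\begin{enumerate}
\item[(a)] Fix a bounded subset of $\Omega$ and smooth paths $h_1,\dots,h_m$, and write
$\xi h=\sum\xi_ih_i$. For $w$ in this subset and $\xi\in B_1$,
\[
\Phi_{z,r}(w+\xi h)=F_{z,r}(S(w+\xi h))+r^{\ell+1}\cR(\xi),
\]
where $|\cR|\le C$ and $\cR$ is $C$-Lipschitz.
\item[(b)] Fix $M$. Let $g\in G$ with $|g|\le M$, and let $z'=(s+r^2g^0,x')$ with
$|x'-F_{z,r}(g)|\le Mr^{\ell+1}$. Then
$|F_{z',r}(g')-F_{z,r}(gg')|\le Cr^{\ell+1}|g'|$ for all $g'\in T$.
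\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app-dec}. The next lemma, proved in Appendix \ref{app-inv}, absorbs
remainders into the group variable and compares volumes.

\begin{lemma}\label{inversion}
For each $M\ge1$ there are $r_0,C>0$ with the following property. Let $z\in D$, $r\le r_0$ and
$\tau\in\{0,1\}$. Put $f(v)=F_{z,r}(\exp(\tau e_0+v))$ and $\Lambda=\Lambda_{r^2}(z)$. Then $f$ is a
submersion on $B_M$, and:
\begin{enumerate}
\item[(a)] there is $\Theta:B_M\times B_M\to\R^m$ such that $f(\Theta(v,y))=f(v)+r^{\ell+1}y$, and
$\Theta(v,y)-v$ has $C^1$ norm at most $Cr$;
\item[(b)] $\int_{B_M}\varphi\circ f\le C\Lambda^{-1}\int\varphi$;
\item[(c)] $\int_{B(v_0,2a)}\varphi\circ f\ge a^{m-n}(C\Lambda)^{-1}\int_{f(B(v_0,a))}\varphi$ for
$v_0\in B_M$ and $0<a\le1$.
\end{enumerate}
\end{lemma}

We shall use the sets
\[
\bB(z,r)=\{F_{z,r}(\exp v):v\in\fh,\ |v|\le1\}.
\]
Since $F_{z,ar}=F_{z,r}\circ\cD_a$, they increase with $r$. By Lemma \ref{inversion}, for
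$z=(s,x)\in D$ and small $r$, the set $\bB(z,r)$ is a neighbourhood of $x$ and
\begin{equation}\label{volume}
|\bB(z,r)|\ge\Lambda_{r^2}(z)/C .
\end{equation}

\subsection{Localized density on one block}

Call $w\in\Omega$ \emph{regular} if the vectors $\Ad(S_t(w))e_j$, for $t\in[0,1]$ and $1\le j\le d$,
span $\fh$. This notion does not involve the coefficients. Given smooth paths $h_1,\dots,h_m$,
let $U_w(\xi)\in\R^m$ be the coordinate of $S(w+\xi h)\in G_1$. It is a polynomial in $\xi$ whose
coefficients are continuous in $w$. The following lemma is proved in Appendix \ref{app-supp}.

\begin{lemma}\label{regular}
The regular paths form an open set of full Wiener measure. If some $w^I$ is regular, so is $w$.
The path $\su_\epsilon+q$ is regular for every $C^1$ path $q$. If $w$ is regular, one can choose
$h_1,\dots,h_m$ such that $\nabla U_w(0)=\Id$.
\end{lemma}

For a compact set $\cK_0$ of regular paths and $M>0$, put
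\begin{equation}\label{K}
\cK(\cK_0,M)=\{w:\ \omega(w)\le M,\ \ w^J\in\cK_0\text{ for some }J\subset[0,1]\text{ with }|J|\ge\tfrac12\}.
\end{equation}
This is again a compact set of regular paths. Indeed, $\{\omega\le M\}$ is compact, and
$(w,J)\mapsto w^J$ is continuous on it by interpolation.

\begin{proposition}\label{block}
Let $\cK$ be a compact set of regular paths. There are $r_0,a,C>0$ such that the following hold
for $z=(s,x)\in D$ and $r\le r_0$.
\begin{enumerate}
\item[(1)] If $w\in\cK$, $z'=(s+r^2,\Phi_{z,r}(w))$ and $\tilde x\in\bB(z,ar)$, then
\[
\E\big[\varphi(X_{s+r^2})\,\big|\,X_s=\tilde x\big]\ge\frac1{C\Lambda_{r^2}(z)}\int_{\bB(z',ar)}\varphi .
\]
\item[(2)] $\displaystyle\E\big[\varphi(\Phi_{z,r}(W));\,W\in\cK\big]\le\frac C{\Lambda_{r^2}(z)}\int\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, it suffices to prove both statements with $\cK$ replaced by some neighbourhood
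of a given regular path $w_0$. Choose $h$ with $\nabla U_{w_0}(0)=\Id$, and put $v_0=U_{w_0}(0)$.
There are $\varepsilon\in(0,\frac18]$ and a bounded open neighbourhood $\cN$ of $w_0$ such that, for
$w\in\cN$,
\[
\|\nabla U_w-\Id\|\le\tfrac14\ \text{ on }B_{8\varepsilon},\qquad |U_w(0)-v_0|\le\varepsilon/2 .
\]
Let $f$ be as in Lemma \ref{inversion}, with $\tau=1$.

STEP 1: integration in $\xi$. Write $\tilde x=F_{z,r}(\exp v)$ with $v\in\fh$ and $|v|\le a$. By the
two parts of Lemma \ref{taylor},
\[
\Phi_{(s,\tilde x),r}(w+\xi h)=F_{z,r}\big(\exp(v)\,S(w+\xi h)\big)+r^{\ell+1}\widetilde\cR(\xi),
\]
where $\widetilde\cR$ is bounded and Lipschitz, uniformly in $w\in\cN$. By Lemma \ref{inversion}(a),
this equals $f(\widetilde U(\xi))$, where $\widetilde U-U_w$ has supremum and Lipschitz norms at
most $C(a+r)$. Take $a$ and $r_0$ small. Then $\widetilde U-\Id$ is $\frac12$-Lipschitz on
$B_{8\varepsilon}$, and $|\widetilde U(0)-v_0|\le\varepsilon$. So $\widetilde U$ is bi-Lipschitz, and by the
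contraction principle its image contains $B(v_0,2\varepsilon)$. We change variables and apply Lemma
\ref{inversion}(b) and (c). For all $w\in\cN$ we obtain
\begin{equation}\label{xi}
\frac1{C\Lambda_{r^2}(z)}\int_{f(B(v_0,\varepsilon))}\varphi\ \le\
\int_{B_{8\varepsilon}}\varphi\big(\Phi_{(s,\tilde x),r}(w+\xi h)\big)\,d\xi\ \le\ \frac C{\Lambda_{r^2}(z)}\int\varphi .
\end{equation}

STEP 2: integration in $w$. For every Borel $\Psi\ge0$ and every $\xi$, the Cameron--Martin formula
gives
\begin{equation}\label{CM}
\E\,\Psi(W)=\E\Big[\Psi(W+\xi h)\exp\Big(-\int_0^1\xi\dot h\cdot dW-\frac12\int_0^1|\xi\dot h|^2dt\Big)\Big].
\end{equation}
Integration by parts shows that the exponent is bounded for $W\in\cN$ and $|\xi|\le1$.

For (1), restrict the right-hand side of \eqref{CM} to $\{W\in\cN\}$, which has positive
probability, and average over $\xi\in B_{8\varepsilon}$. By \eqref{xi}, it remains to check that
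$\bB(z',ar)\subset f(B(v_0,\varepsilon))$ when $w\in\cN$. By Lemma \ref{taylor}, a point of $\bB(z',ar)$
has the form $F_{z,r}(S(w)\exp v')+O(r^{\ell+1})$ with $|v'|\le a$. By Lemma \ref{inversion}(a), it
equals $f(v'')$ with $|v''-v_0|\le\varepsilon/2+C(a+r)$. This is at most $\varepsilon$ for small $a$ and $r_0$.

For (2), choose a neighbourhood $\cN'$ of $w_0$ and $\varepsilon'\le8\varepsilon$ such that $w+\xi h\in\cN'$
and $|\xi|\le\varepsilon'$ imply $w\in\cN$. Apply \eqref{CM} to $\Psi=\varphi(\Phi_{z,r})1_{\cN'}$, average
over $\xi\in B_{\varepsilon'}$, and use \eqref{xi} with $\tilde x=x$.
\end{proof}

\subsection{Lower bound for the density of $X_\delta$}

Consecutive moves may have very different sizes, and a direct chaining would pay for each
ratio. We first collect the moves into groups.

\begin{lemma}\label{groups}
Let $r_1,\dots,r_N>0$. One can split $\{1,\dots,N\}$ into consecutive intervals $P_1,\dots,P_K$ and
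find $j_i\in P_i$ such that
\[
r_k\le2^{-|k-j_i|}r_{j_i}\quad(k\in P_i),\qquad r_{j_i}\ge2^{-(j_{i+1}-j_i)}r_{j_{i+1}}\quad(i<K).
\]
\end{lemma}

\begin{proof}
Let $j(k)$ be the largest maximizer of $j\mapsto2^{-|k-j|}r_j$. For $j<j'$, the difference
$|k-j|-|k-j'|$ is non-decreasing in $k$, so $j(\cdot)$ is non-decreasing. By the triangle
inequality, $j(j(k))=j(k)$. Let the $j_i$ be the values of $j(\cdot)$, and let the $P_i$ be its
level sets. Both inequalities follow from maximality.
\end{proof}

\begin{theorem}\label{lower-th}
There are $C,\delta_*>0$ such that $p_\delta(y)\ge(C\Lambda_\delta)^{-1}e^{-CN_\delta(y)}$ whenever
$\delta\le\delta_*$ and $\delta N_\delta(y)\le R^2/C$.
\end{theorem}

\begin{proof}
We may assume that $N=N_\delta(y)<\infty$. Take $N$ moves, of sizes $r_1,\dots,r_N$, leading to
$(\delta,y)$. A move of size $r_k$ started in $D$ has diameter at most $Cr_k$, and
$\sum r_k\le\sqrt{N\delta}$. So the whole trajectory stays in $D$.

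Apply Lemma \ref{groups} and put $\rho_i^2=\sum_{k\in P_i}r_k^2$. Then
$r_{j_i}^2\le\rho_i^2\le\frac53r_{j_i}^2$. Let $w_i\in\Omega$ be the driving path of the $i$th group,
rescaled to $[0,1]$. By \eqref{subadd}, $\omega(w_i)\le C\sum_{k\in\mathbb Z}2^{-2\nu|k|}=:M$.
Moreover, the move $j_i$ occupies more than half of $[0,1]$. Hence all the $w_i$ lie in the
compact set $\cK(\{\su_\epsilon\}_\epsilon,M)$, which does not depend on the chain. Let $r_0$ and $a$ be
given by Proposition \ref{block} for this set, and take $\delta_*\le r_0^2$.

Let $z_0=(0,x_0)$, and let $z_i$ be the point reached after the $i$th group, so that
$z_K=(\delta,y)$. Put
\[
\bB_i=\bB\big(z_i,a(\rho_i\wedge\rho_{i+1})\big)\quad(1\le i<K),\qquad \bB_K=\bB(z_K,a\rho_K).
\]
Proposition \ref{block}(1) and the Markov property give
\[
\E\varphi(X_\delta)\ge\frac{C^{-K}}{\Lambda_{\rho_1^2}(z_0)}\,
\prod_{i=1}^{K-1}\frac{|\bB_i|}{\Lambda_{\rho_{i+1}^2}(z_i)}\ \int_{\bB_K}\varphi .
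\]
By \eqref{volume}, \eqref{doubling} and Lemma \ref{groups}, the $i$th factor of the product is at
least $C^{-1}2^{-n\ell(j_{i+1}-j_i)}$. Also $\sum_i(j_{i+1}-j_i)\le N$, $K\le N$, and
$\Lambda_{\rho_1^2}(z_0)\le\Lambda_\delta$. So $p_\delta\ge C^{-N}\Lambda_\delta^{-1}$ almost everywhere on
$\bB_K$. This set is a neighbourhood of $y$, and $p_\delta$ is continuous at $y$.
\end{proof}

\section{Upper bound}\label{upper}

We show that the Brownian path can be replaced by a chain of moves with exactly the same
endpoint, and that the length of this chain has exponential tails.

\subsection{Replacing a block by moves}

Let $\fl\subset\fh$ be the Lie algebra generated by $e_1,\dots,e_d$. The following lemma is proved
in Appendix \ref{app-supp}.

\begin{lemma}\label{semigroup}
There is an open subset $O_1$ of $G_1$ which contains $S(w)$ for every regular $w$ and satisfies
$\exp(\fl)\,O_1\subset O_1$. Near each point of $O_1$ one can write
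\[
g=\prod_{i=1}^k\cD_{r_i(g)}S(\su_{\epsilon^i}),
\]
with $k$ and the signs $\epsilon^i$ fixed, and with continuous $r_i>0$ such that $\sum r_i^2=1$.
\end{lemma}

\begin{proposition}\label{reach}
Let $\Gamma\subset O_1$ be compact and let $M>0$. There are $r_0,C_0>0$ with the following property.
If $z=(s,x)\in D$, $r\le r_0$, $g\in\Gamma$ and $|y-F_{z,r}(g)|\le Mr^{\ell+1}$, then at most $C_0$
moves take $z$ to $(s+r^2,y)$.

In particular, this applies to $y=\Phi_{z,r}(w)$, uniformly for $w$ in a compact set of regular paths.
\end{proposition}

\begin{proof}
We use the coordinate $v$ on $G_1$, and $f$ from Lemma \ref{inversion} with $\tau=1$. By compactness,
we may assume that $\Gamma=B(v_0,\varepsilon)$ and that the representation of Lemma \ref{semigroup} holds on
$B(v_0,3\varepsilon)$. For $v$ in the latter ball, let $y(v)$ be the point reached from $z$ by the $k$
moves of sizes $r\,r_i(v)$ and signs $\epsilon^i$.

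The rescaled driving path has signature $v$ and energy $k\|u\|_{L^2}^2$. By Lemma \ref{taylor}(a),
$y(v)=f(v)+r^{\ell+1}\cR(v)$, with $\cR$ continuous and uniformly bounded. So $y(v)=f(H(v))$, where
$H(v)=\Theta(v,\cR(v))$ is continuous and $|H(v)-v|\le Cr$. For small $r$, Brouwer's theorem shows that
the image of $H$ contains $B(v_0,2\varepsilon)$. On the other hand, Lemma \ref{inversion}(a) gives
$y=f(\tilde v)$ for some $\tilde v\in B(v_0,2\varepsilon)$. Hence $y=y(v)$ for some $v$.

The last assertion follows from Lemmas \ref{taylor}(a) and \ref{semigroup}.
\end{proof}

\subsection{Counting the blocks}

Fix $\theta\in(0,\frac18]$ with $\theta^{1/3}2^{n\ell/2}\le\frac12$, and put $c_\nu=(1-2^{-\nu})^2/4$. Write
$\omega_J=\omega(W^J)$. We say that a family of intervals is \emph{$k$-exceptional} if at least $k/4$ of
its members $J$ satisfy $W^J\notin\cK_0$, or if $\sum_J\omega_J\ge c_\nu Mk$. For a deterministic family
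of at most $k+1$ non-overlapping intervals, the $W^J$ are independent Brownian motions. So such a
family is $k$-exceptional with probability at most
\begin{equation}\label{LD}
2^{k+1}\,\PR(W\notin\cK_0)^{k/4}+e^{-c_\nu Mk}\big(\E e^{\omega(W)}\big)^{k+1}\le\theta^k,\qquad k\ge1.
\end{equation}
Here we have chosen, once and for all, a large $M$ and a compact set $\cK_0$ of regular paths of
probability close to one. This is possible by Lemma \ref{regular} and inner regularity.

Let $\cK=\cK(\cK_0,M)$ be as in \eqref{K}. Call an interval $I$ \emph{good} if $W^I\in\cK$, and
\emph{bad} otherwise. If $I$ is bad, then either $\omega_I>M$, or both halves $J$ of $I$ satisfy
$W^J\notin\cK_0$.

\begin{lemma}\label{tree}
Start from a deterministic interval $I_0=[a,a+\tau]$.
\begin{enumerate}
\item[(1)] Bisect bad intervals repeatedly, until only good ones remain. The number of bisections
is at least $k$ with probability at most $2^{-k}$.
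\item[(2)] Let $I_k=[a,a+2^{-k}\tau]$ and $\kappa=\min\{k:I_k\text{ is good}\}$. Then $\kappa<\infty$
almost surely, and $\{\kappa=k\}\subset\{I_k\text{ is good}\}\cap E_k$. Here $\PR(E_k)\le\theta^k$, and
$E_k$ depends only on the increments of $W$ on $I_0\setminus I_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If there are at least $k\ge1$ bisections, then some subtree $\cT$ of the dyadic tree, rooted at
$I_0$ and with $k$ nodes, consists of bad intervals. There are at most $4^k$ possible subtrees. Call
\emph{leaves} the $k+1$ children of nodes of $\cT$ that are not in $\cT$. They partition $I_0$.

At least $k/2$ nodes of $\cT$ have a leaf as a child. So either at least $k/4$ leaves satisfy
$W^J\notin\cK_0$, or at least $k/4$ nodes satisfy $\omega_I>M$. In the second case, \eqref{subadd} gives
\[
\frac{Mk}4\le\sum_{I\in\cT}\omega_I\le\sum_{J\text{ leaf}}\omega_J\sum_{i\ge1}2^{-\nu i}
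\le\frac1{1-2^{-\nu}}\sum_{J\text{ leaf}}\omega_J .
\]
In both cases the leaves form a $k$-exceptional family. By \eqref{LD}, the total probability is at
most $(4\theta)^k\le2^{-k}$.

(2) The finiteness of $\kappa$ follows from (1). Let $J_i$ be the right half of $I_i$. Let $E_0$ be the
sure event, and for $k\ge1$ let $E_k$ be the event that $\{J_0,\dots,J_{k-1}\}$ is $k$-exceptional.
Suppose that $\kappa=k$ and $j<k$. Since $\omega_{I_k}\le M$, \eqref{subadd} gives
\[
\omega_{I_j}\le2^{-\nu}M+\sum_{i=j}^{k-1}2^{-\nu(i+1-j)}\omega_{J_i}.
\]
As $I_j$ is bad, either $W^{J_j}\notin\cK_0$ or the last sum exceeds $(1-2^{-\nu})M$. One of these
alternatives holds for at least $k/2$ values of $j$. If it is the second, summing over these $j$ gives
$\sum_{i<k}\omega_{J_i}\ge(1-2^{-\nu})^2Mk/2$. In both cases $E_k$ occurs.
\end{proof}

\subsection{Upper bound for the density of $X_\delta$}

\begin{proof}[Proof of Theorem \ref{main}]
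The lower bounds are Theorem \ref{lower-th}, so we turn to the upper bounds. Let $r_0$ and $C_0$ be
such that Propositions \ref{block} and \ref{reach} hold for $\cK$, and let $\delta_*\le r_0^2$ be small.
Given $\delta\le1$, put $\tau_k=2^{-k}(\delta\wedge\delta_*)$, and apply Lemma \ref{tree}(2) to $I_0=[0,\tau_0]$.
Let $\Xi_k$ be the stochastic flow of \eqref{sde} from time $\tau_k$ to time $\delta$. Let
$L_k=\{x:N_{\tau_k}(x)\le C_0\}$. For small $\delta_*$ we have
$L_k\subset B(x_0,C\sqrt{\tau_0})\subset B(x_0,\frac12)$.

STEP 1: the first good block produces the density. If $I_k$ is good, then $X_{\tau_k}\in L_k$ by
Proposition \ref{reach}. The pair $(E_k,\Xi_k)$ is independent of $W^{I_k}$. Hence Proposition
\ref{block}(2) and a change of variables give
\begin{align*}
\E[\varphi(X_\delta);\kappa=k]&\le\frac C{\Lambda_{\tau_k}}\,\E\Big[1_{E_k}\int_{L_k}\varphi(\Xi_k(x))\,dx\Big]\\
&=\frac C{\Lambda_{\tau_k}}\int\varphi(y)\,\E\Big[1_{E_k}1_{\{\Xi_k^{-1}(y)\in L_k\}}\,
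|\det\nabla\Xi_k^{-1}(y)|\Big]dy .
\end{align*}
By (F4) in Appendix \ref{app-rp}, the third moment of the determinant is bounded uniformly in $y$,
$k$ and $\delta$. By \eqref{doubling}, $\Lambda_{\tau_k}\ge C^{-1}2^{-kn\ell/2}\Lambda_\delta$. We apply
H\"older's inequality and sum over $k$, using the choice of $\theta$. It follows that $X_\delta$ has a
density, and that for almost every $y$
\begin{equation}\label{red}
p_\delta(y)\le\frac C{\Lambda_\delta}\,\sup_k\pi_k(y)^{1/3},\qquad\text{where }
\pi_k(y)=\PR\big(\Xi_k^{-1}(y)\in L_k\big).
\end{equation}

STEP 2: the remaining blocks produce a chain. Split $[\tau_k,\delta]$ into at most $1+1/\delta_*$
deterministic intervals of length at most $\delta_*$, and bisect each as in Lemma \ref{tree}(1). We
obtain a partition into $K$ good intervals, where $\PR(K\ge j)\le Ce^{-j/C}$ for all $j$.

Suppose that $x=\Xi_k^{-1}(y)\in L_k$, and follow the flow from $(\tau_k,x)$. On a good interval of
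length $r^2$, a trajectory started in $D$ moves by at most $Cr$. If $K\le R^2/(C\delta)$ with $C$ large,
the Cauchy--Schwarz inequality shows that each of the $K$ pieces starts in $D$. Proposition
\ref{reach} then replaces each piece by at most $C_0$ moves, so $N_\delta(y)\le C_0(K+1)$. Thus in all
cases $C_0(K+1)\ge N_\delta(y)\wedge(R^2/(C\delta))$, and
\begin{equation}\label{piN}
\pi_k(y)\le C\exp\Big(-\frac1C\Big(N_\delta(y)\wedge\frac{R^2}\delta\Big)\Big).
\end{equation}
With $R=\infty$, this gives the upper bound in (3) for almost every $y$.

STEP 3: the tails. Let $|y-x_0|\ge1$, and let $Y$ be the solution of the backward equation started
from $y$ at time $\delta$, so that $Y_{\tau_k}=\Xi_k^{-1}(y)$. Its It\^o coefficients have linear growth.
Hence $\log(1+|Y-x_0|^2)$ is a backward It\^o process with bounded coefficients. On
$\{Y_{\tau_k}\in L_k\}$ it changes by at least $C^{-1}\log(1+|y-x_0|)$. The exponential martingale
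inequality gives
\[
\pi_k(y)\le C\exp\big(-\log^2(1+|y-x_0|)/(C\delta)\big).
\]
If the coefficients are bounded, the same argument applies to $Y$ itself and gives $|y-x_0|^2$ in the
exponent.

For $|y-x_0|\le1$ these bounds follow from \eqref{piN}. Indeed, $|y-x_0|\le C\sqrt{\delta N_\delta(y)}$
whenever $\delta N_\delta(y)$ is small. Taking the geometric mean of the tail bound and \eqref{piN}, we get
(2) for almost every $y$.

Finally, the right-hand sides are upper semicontinuous in $y$, so the bounds hold at every $y$ with
$(\delta,y)\in D$. Elsewhere we modify $p_\delta$ on a null set. Under Assumption \ref{a3}, no constant
above depends on $x_0$.
\end{proof}

\section{Gaussian estimates}\label{sec-gauss}

\begin{proof}[Proof of Theorem \ref{gauss}]
Decrease $R$ so that Assumption \ref{a4} holds on $\{|t|+|x-x_0|<2R\}$. By \eqref{EN}, it suffices to
show that $N_\delta(y)\le C(1+\cE_\delta(y))$ when $\delta\le\delta_*$ and $\delta(1+\cE_\delta(y))\le R^2/C$.

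Take a control of energy less than $\cE_\delta(y)+1$. Its trajectory stays in $D$. Cut it into at most
$\cE_\delta(y)+2$ pieces of energy at most one. The energy is invariant under Brownian scaling, so the
rescaled pieces lie in a fixed bounded subset of $\Omega$. By Lemma \ref{taylor}(a), a piece of duration
$r^2$ started at $z$ ends at $F_{z,r}(g)+O(r^{\ell+1})$, with $g$ in a fixed bounded subset of $G_1$. By
Proposition \ref{reach}, it is enough to find $\tilde g$ in a fixed compact subset of $O_1$ such that
\begin{equation}\label{goal}
F_{z,r}(g)=F_{z,r}(\tilde g)+O(r^{\ell+1}).
\end{equation}

Let $\fn$ be the ideal spanned by the $e_{[\alpha]}$ with at least two non-zero letters. The quotient
$\fh/\fn$ is abelian and is spanned by the elements $(\mathrm{ad}\,e_0)^ke_j$. Modulo $\exp\fn$,
\[
S(w)\equiv\exp\Big(\sum_{j,k}(\mathrm{ad}\,e_0)^ke_j\int_0^1\frac{t^k}{k!}\,dw^j_t\Big)\exp(e_0).
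\]
Finitely many such moments can be prescribed by adding a polynomial path to $w$. Fix signs $\epsilon$. We
can therefore write $g=\exp(v)\,o$ with $o=S(\su_\epsilon+q)$. Here $v\in\fn$ is bounded, and $q$ is a
polynomial path of bounded degree with bounded coefficients. By Lemmas \ref{regular} and
\ref{semigroup}, $o$ lies in a fixed compact subset of $O_1$.

Write $v=\sum v_\alpha e_{[\alpha]}$, with bounded coefficients, over words with at least two non-zero
letters. Let $Z$ solve $\dot Z=\sum r^{\|\alpha\|}v_\alpha V_{[\alpha]}(Z)$ with $Z_0=z$. By Assumption
\ref{a4}, we also have
\[
\dot Z_t=\sum_{\beta\in\cA}r^{\|\beta\|}c_\beta(t)V_{[\beta]}(Z_t),
\]
with bounded $c_\beta$, and with $c_\beta=O(r)$ unless $\beta$ is pure. Let $a$ solve
$\dot a=a\sum c_\beta e_{[\beta]}$ with $a_0=1$. Apply \eqref{chen} to both equations for $Z$. The spatial
part of $Z_1$ then equals both $F_{z,r}(\exp v)$ and $F_{z,r}(a_1)$, up to $O(r^{\ell+1})$. Two
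applications of Lemma \ref{taylor}(b) yield
\[
F_{z,r}(\exp(v)\,o)=F_{Z_1,r}(o)+O(r^{\ell+1})=F_{z,r}(a_1o)+O(r^{\ell+1}).
\]
Finally, $a_1\in G_0$ is within $O(r)$ of a bounded element of $\exp\fl$, and $\exp(\fl)\,O_1\subset O_1$.
So, for small $r$, the point $\tilde g=a_1o$ lies in a fixed compact subset of $O_1$. This proves
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{step2}]
Here $Q=2n-n_1$, and Assumption \ref{a4} is empty. Put $\eta=y-x_0$. By Theorem \ref{gauss}, it suffices
to compare $1+\cE_\delta(y)$ with $1+\varrho(\eta)/\delta$.

Let $h$ lead to $y$ with energy $H$, where $\delta(1+H)$ is small. Its trajectory satisfies
$\sup_t|x_t-x_0|\le C\sqrt{\delta(1+H)}$. Since $(\Id-\Pi)\sigma_j(0,x_0)=0$,
\[
|\eta-\Pi\eta|\le C\delta+C\int_0^\delta(t+|x_t-x_0|)\,|\dot h_t|\,dt\le C\delta(1+H).
\]
Hence $\varrho(\eta)\wedge1\le C\delta(1+\cE_\delta(y))$ for every $y$. This gives both upper bounds.

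Conversely, suppose that $\rho=(\delta+\varrho(\eta))^{1/2}$ is small. For $v=((v_i)_i,(v_{ij})_{i<j})$,
consider the following polygonal control on $[0,\delta]$. It runs along the segment from $0$ to $(v_i)_i$.
Then, for each $i<j$, it runs around a square of signed area $v_{ij}$ in the $(i,j)$ plane. Each side
takes the same time. If $v_i=O(\rho)$ and $v_{ij}=O(\rho^2)$, its energy is $O(\rho^2/\delta)$. By
\eqref{chen} with $r=\rho$, it leads to
\[
x_0+Av+\frac12\sum_{i,j}v_iv_j\partial_{\sigma_i}\sigma_j+\delta b+O(\rho^3),\qquad
Av:=\sum_iv_i\sigma_i+\sum_{i<j}v_{ij}[\sigma_i,\sigma_j],
\]
where all fields are evaluated at $(0,x_0)$.

Choose $v^0$ with $v^0_{ij}=0$, $Av^0=\Pi\eta$ and $|v^0|\le C\rho$. Let $A^+$ be a right inverse of $A$.
For $|\zeta|\le L\rho^2$, the control associated with $v^0+A^+\zeta$ leads to $x_0+\Pi\eta+\zeta+e(\zeta)$.
Here $e$ is continuous and $|e|\le C_1\rho^2+C(L)\rho^3$, with $C_1$ independent of $L$. Take $L=C_1+2$
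and $\rho$ small. Then $\zeta\mapsto\eta-\Pi\eta-e(\zeta)$ maps $B_{L\rho^2}$ into itself, so it has a fixed
point. The corresponding control leads to $y$. Thus $\cE_\delta(y)\le C(1+\varrho(\eta)/\delta)$, which gives
the lower bound.
\end{proof}

\appendix

\section{Proof of Lemma \ref{taylor}}\label{app-dec}

Let $c_\alpha$ be bounded measurable functions on $[0,1]$, indexed by the non-empty words with
$\|\alpha\|\le\ell$. Consider
\[
\dot Z=\sum r^{\|\alpha\|}c_\alpha V_{[\alpha]}(Z),\quad Z_0=z,\qquad\qquad
\dot a=a\sum c_\alpha e_{[\alpha]},\quad a_0=1.
\]
Let $\psi$ be smooth, with bounded derivatives of all orders $\ge1$. Iterating the fundamental theorem of
calculus gives, for $0\le k\le\ell$,
\begin{equation}\label{chen}
\psi(Z_1)=\sum_{\|\alpha\|\le k}r^{\|\alpha\|}a_1^\alpha\,V_\alpha\psi(z)+O(r^{k+1}),
\end{equation}
uniformly in $z$. Indeed, $\psi(Z_1)$ and $a_1$ expand with the same iterated integrals of the
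$c_\alpha$, and the substitution $e_i\mapsto V_i$ respects products and brackets.

(a) Adjoin $r$, $\xi$ and the time $t$ to the state variable, with cutoffs in these three variables.
The equation defining $\Phi_{z,r}(w+\xi h)$ becomes an equation driven by $(t,w)$, whose vector fields
are bounded with all their derivatives. By (F3), the derivatives of $\Phi_{z,r}(w+\xi h)$ in $(r,\xi)$ up
to order $\ell+2$ are bounded in terms of the norm of $w$ alone. For smooth $w$, \eqref{chen} shows that
its Taylor polynomial of order $\ell$ at $r=0$ is $F_{z,r}(S(w+\xi h))$. The integral form of the remainder
gives the two bounds on $\cR$. They extend to all $w\in\Omega$ by approximation.

(b) Write $\log g=\sum c_\alpha e_{[\alpha]}$ with bounded constants $c_\alpha$, so that $a_1=g$. By
\eqref{chen} with $\psi=\iota$, we have $|Z_1-z'|\le Cr^{\ell+1}$. The functions $V_\beta\iota$ are Lipschitz,
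so we may replace $z'$ by $Z_1$. Now apply \eqref{chen} with $\psi=V_\beta\iota$ and $k=\ell-\|\beta\|$.
Multiply by $r^{\|\beta\|}g'^{\beta}$ and sum over $\beta$. The main terms add up to $F_{z,r}(gg')$. \qed

\section{Support properties}\label{app-supp}

\begin{proof}[Proof of Lemma \ref{regular}]
Regularity is an open condition, because $S_t(w)$ is continuous in $w$. If $I=[a,a+\tau]$, then
$S_{a+t\tau}(w)=S_a(w)\,\cD_{\sqrt\tau}S_t(w^I)$. Both $\Ad(S_a(w))$ and $\cD_{\sqrt\tau}$ are
automorphisms of $\fh$. So $w$ is regular if $w^I$ is.

Let $w=\su_\epsilon+q$, and let $\mu$ be a linear form on $\fh$ which vanishes on all the
$\Ad(S_t(w))e_j$. Put $\psi_v(t)=\mu(\Ad(S_t(w))v)$ for $v\in\fh$. If $\psi_v\equiv0$, differentiation gives
\[
\psi_{[e_0,v]}+\sum_j(\epsilon_ju^j+\dot q^j)\,\psi_{[e_j,v]}=0\qquad\text{almost everywhere}.
\]
The jump of the left-hand side at $t_{j,k}$ is $\pm2^{-k}\psi_{[e_j,v]}(t_{j,k})$, and it must vanish.
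By density, $\psi_{[e_j,v]}\equiv0$ for $j\ge1$, and then also $\psi_{[e_0,v]}\equiv0$. Thus
$\{v:\psi_v\equiv0\}$ is an ideal of $\fg$ containing $e_1,\dots,e_d$. It therefore equals $\fh$, and
$\mu=0$. So $w$ is regular.

By the support theorem, $W$ is regular with some probability $\pi>0$. If $W$ is not regular, then
neither of its two independent halves is. Hence $1-\pi\le(1-\pi)^2$, which forces $\pi=1$.

Finally, for a smooth path $h$, variation of constants gives
\[
\frac d{d\xi}\Big|_{\xi=0}S(w+\xi h)=\Big(\sum_j\int_0^1\Ad(S_t(w))e_j\,\dot h^j_t\,dt\Big)S(w).
\]
This holds first for smooth $w$, and then for all $w$ by continuity. If $w$ is regular, the sum in
parentheses takes every value in $\fh$. Since $\fh\,S(w)$ is the tangent space of $G_1$ at $S(w)$, the last
assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{semigroup}]
For a finite sequence of signs $\mathbf e=(\epsilon^1,\dots,\epsilon^k)$, consider the polynomial map
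\[
P_{\mathbf e}:\R^k\to G,\qquad P_{\mathbf e}(r)=\prod_{i=1}^k\cD_{r_i}S(\su_{\epsilon^i}).
\]
Let $\Sigma=\bigcup_{\mathbf e}P_{\mathbf e}((0,\infty)^k)$. Its closure $\overline\Sigma$ is a semigroup which is
invariant under dilations. Let $O\subset\Sigma$ be the set of values $P_{\mathbf e}(r)$ at points
$r\in(0,\infty)^k$ where $P_{\mathbf e}$ is a submersion, and put $O_1=O\cap G_1$. The set $O$ is open and
invariant under dilations, and $\Sigma O\subset O$. The local representation in the statement is a local
section of a submersion, since the coefficient of $e_0$ in $P_{\mathbf e}(r)$ is $\sum r_i^2$.

STEP 1: $\overline\Sigma$ contains $\exp\fl$ and all signatures. Let $\mathfrak w$ be the set of $v\in\fg$
such that $\exp(tv)\in\overline\Sigma$ for all $t\ge0$. If $c(\rho)\in\overline\Sigma$ and
$c(\rho)=1+\rho v+o(\rho)$ as $\rho\downarrow0$, then $v\in\mathfrak w$, because $\exp(tv)=\lim_kc(t/k)^k$.
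Applying this to products and to commutators, we see that $\mathfrak w$ is a convex cone and that
$\mathfrak w\cap(-\mathfrak w)$ is a Lie algebra.

We have $\log S(\su_\epsilon)=v_1+(e_0+v_2)+\text{terms of weight at least }3$, where
$v_1=\sum_j\epsilon_je_j\int_0^1u^j$, and $v_2\in\fl$ has weight two. The curve $\cD_\rho S(\su_\epsilon)$ shows
that $v_1\in\mathfrak w$ for all signs. Since $\int_0^1u^j>0$, it follows that $\fl\subset\mathfrak w$. The
curve $\exp(-\sqrt\rho\,v_1)\,\cD_{\sqrt\rho}S(\su_\epsilon)$ then shows that $e_0+v_2\in\mathfrak w$, so
$e_0\in\mathfrak w$. Hence $\overline\Sigma$ contains the signature of every piecewise linear path. By density,
it contains $S(w)$ for all $w\in\Omega$.

If $w$ is regular, the points $\cD_rS(w+\xi h)$ fill a neighbourhood of $S(w)$ in $G$, by Lemma
\ref{regular}. So $S(w)$ is an interior point of $\overline\Sigma$.

STEP 2: $O$ is not empty. Identify $G$ with $\fg$, and let $Y_{\mathbf e}$ be the complex Zariski closure of
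the image of $P_{\mathbf e}$. It is irreducible, and its dimension is the generic rank of $P_{\mathbf e}$.
Choose $\mathbf e$ for which this dimension is maximal. For any $\mathbf e'$, the variety associated with the
concatenation $\mathbf e\mathbf e'$ contains $Y_{\mathbf e}$ and $Y_{\mathbf e'}$, as we see by setting some $r_i=0$.
By irreducibility and maximality it equals $Y_{\mathbf e}$. Hence $\overline\Sigma\subset Y_{\mathbf e}$. Since
$\overline\Sigma$ has interior points, the generic rank of $P_{\mathbf e}$ is $\dim G$.

STEP 3: conclusion. Let $a\in\overline\Sigma$ and $o\in O$. If $a'\in\Sigma$ is close enough to $a$, then
$a'^{-1}ao\in O$, and so $ao\in a'O\subset O$. Thus $\overline\Sigma\,O\subset O$, and in particular
$\exp(\fl)\,O_1\subset O_1$. Now let $g$ be an interior point of $\overline\Sigma$. By Step 2 and dilation,
there is $o\in O$ so close to $1$ that $go^{-1}\in\overline\Sigma$. Then $g\in\overline\Sigma\,O\subset O$. By
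Step 1, this applies to $g=S(w)$ for every regular $w$.
\end{proof}

\section{Density estimates via local inversion}\label{app-inv}

\begin{proof}[Proof of Lemma \ref{inversion}]
(a) Let $z=(s,x)$ and $\chi(t,v)=F_{z,1}(\exp(te_0+v))-x$. This is a polynomial with uniformly bounded
coefficients, and $\partial_v\chi(0,0)e_{[\alpha]}=V_{[\alpha]}(z)$. So $\partial_v\chi(0,0)$ has a right
inverse which is bounded uniformly in $z\in D$. The implicit function theorem gives a map $\zeta(t,v,y)$ on
a fixed neighbourhood of the origin, with uniformly bounded $C^2$ norm, such that
\[
\chi(t,v+\zeta(t,v,y))=\chi(t,v)+y,\qquad\zeta(t,v,0)=0 .
\]
In particular $|\zeta|+|\partial_v\zeta|\le C|y|$. Since $f(v)=x+\chi(r^2\tau,\cD_rv)$, we can take
\[
\Theta(v,y)=v+\cD_{1/r}\,\zeta(r^2\tau,\cD_rv,r^{\ell+1}y).
\]
The required bound follows from $\|\cD_{1/r}\|\le r^{-\ell}$.

Next we estimate the Jacobian. Let $g=\exp(\tau e_0+v)$ with $v\in B_{M+3}$. The vectors $e_{[\alpha]}g$,
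$\alpha\in\cA$, span the tangent space of $G_\tau$ at $g$, uniformly on this compact set. The derivative of
$F_{z,r}$ along $e_{[\alpha]}g$ is
\[
F_{z,r}(e_{[\alpha]}g)=\sum_{\|\beta\|\le\ell-\|\alpha\|}r^{\|\alpha\|+\|\beta\|}g^\beta\,V_{[\alpha]}V_\beta\iota(z)
=L\,r^{\|\alpha\|}V_{[\alpha]}(z)+O(r^{\ell+1}).
\]
Here $L=\sum_{\|\beta\|\le\ell}r^{\|\beta\|}g^\beta\,\nabla_x(V_\beta\iota)(z)=\Id+O(r)$ does not depend on
$\alpha$. So the matrix of these derivatives is $L\,(A_{r^2}(z)+E)$, with $\|E\|\le Cr^{\ell+1}$. The least
singular value of $A_{r^2}(z)$ is at least $r^\ell/C$. For small $r$, the Gram matrices of $A_{r^2}(z)+E$
and of $A_{r^2}(z)$ are therefore comparable as quadratic forms.

For $P\subset\{1,\dots,m\}$ with $n$ elements, let $\Delta_P(v)$ be the corresponding minor of
$\nabla f(v)$. By the above and the Cauchy--Binet formula,
\begin{equation}\label{minors}
\Lambda/C\le\max_P|\Delta_P(v)|\le C\Lambda,\qquad v\in B_{M+3}.
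\end{equation}
In particular $f$ is a submersion. For a Borel set $E'\subset\{\Delta_P\ne0\}$, Fubini's theorem and the
area formula give
\begin{equation}\label{area}
\int_{E'}\varphi\circ f=\int\varphi(y)\Bigg(\int\sum_{v_P:\ v\in E',\ f(v)=y}\frac1{|\Delta_P(v)|}\,dv_{P^c}\Bigg)dy .
\end{equation}

(b) Partition $B_M$ according to which minor is largest. The components of $f$ are polynomials of degree at
most $\ell$. By B\'ezout's theorem, the sum in \eqref{area} has at most $\ell^n$ terms. Each term is at most
$C/\Lambda$ by \eqref{minors}, and $v_{P^c}$ ranges over a bounded set.

(c) The minors are polynomials of bounded degree. By \eqref{minors}, they are $C\Lambda$-Lipschitz on
$B_{M+3}$. Let $y=f(v_1)$ with $v_1\in B(v_0,a)$, and let $\Delta_P$ be the largest minor at $v_1$. Then
$|\Delta_P|\ge\Lambda/C$ on $B(v_1,1/C)$. By Cramer's rule, $(\partial_{v_P}f)^{-1}\partial_{v_{P^c}}f$ is
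bounded there. The implicit function theorem shows that $f^{-1}(y)\cap B(v_1,a)$ contains a graph over a ball
of radius $a/C$ in the variables $v_{P^c}$. Take $E'=B(v_0,2a)\cap\{\Delta_P\ne0\}$. For this $P$ and this
$y$, the inner integral in \eqref{area} is at least $a^{m-n}/(C\Lambda)$. Summing \eqref{area} over all $P$
proves (c).
\end{proof}

\section{Elements of rough paths and stochastic flows}\label{app-rp}

We use the following published results.
\begin{enumerate}
\item[(F1)] \cite[Chapters 8 and 13]{FV}. Smooth paths and piecewise linear paths are dense in $\Omega$. Paths
of bounded energy form a bounded subset of $\Omega$. The sets $\{\omega\le M\}$ are compact, and on them uniform
convergence implies convergence in $\Omega$. The law of the Stratonovich lift of $W$ has full support in
$\Omega$, and $\omega(W)$ has Gaussian tails.

\item[(F2)] \cite[Chapters 9 and 17]{FV}. The signature $S_t(w)$ and, for smooth $h$, the translation
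$(w,\xi)\mapsto w+\xi h$ are continuous, and bounded on bounded sets. The lift of $W+\xi h$ is almost surely the
translate of the lift of $W$.

\item[(F3)] \cite[Chapters 10 and 17, and Proposition 11.11]{FV}. Consider vector fields which are bounded
together with all their derivatives. The solution of the equation driven by $(t,w)$ is continuous in $w$ and
smooth in the initial point. Its derivatives of each order $\ge1$ in the initial point are bounded in terms of
the vector fields and of the norm of $w$ only. For $w=W$ it is a version of the Stratonovich flow.

\item[(F4)] \cite[Chapter 4]{Kun}. Under Assumption \ref{a1}, equation \eqref{sde} generates a flow of
diffeomorphisms. The inverse of the flow from $s$ to $t$, evaluated at $y$, is the value $Y_s$ of the solution
of the backward Stratonovich equation with coefficients $-\sigma_j,-b$ and $Y_t=y$. The logarithm of its
Jacobian determinant is
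\[
-\sum_j\int_s^t\mathrm{div}\,\sigma_j(\tau,Y_\tau)\circ d\overleftarrow W^j_\tau-\int_s^t\mathrm{div}\,b(\tau,Y_\tau)\,d\tau .
\]
The It\^o correction involves only
$\sigma_j\cdot\nabla\mathrm{div}\,\sigma_j=\mathrm{div}(\partial_{\sigma_j}\sigma_j)-\mathrm{tr}\big((\nabla\sigma_j)^2\big)$,
which is bounded. Hence the determinant has moments of all orders, uniformly in $y$ and in $0\le s\le t\le1$.

\item[(F5)] \cite{Hor}. On an open set where $V_0,\dots,V_d$ and their brackets span $\R^{1+n}$, every
distributional solution of $(\frac12\sum_{j\ge1}V_j^2+V_0)^*p=0$ is smooth. We apply this to the measure
$\PR(X_t\in dy)\,dt$ on $D\cap\{t>0\}$.
\end{enumerate}

\end{document}
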